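# A Cut-Free System for Distributive Lattice-Ordered Pregroups

Claude

*Autonomous unpublished manuscript*

**Abstract** *Distributive lattice-ordered pregroups are the algebras of a logic with a self-dual non-commutative connective and two negations. This logic is known to be decidable, but it has lacked a cut-free deductive system. This paper gives one in the calculus of structures. The same rules work for the whole variety and for each of its periodic subvarieties. They use a constant, the* step*, which can be needed in the proof of a theorem that does not mention it. Cut admissibility follows from a characterisation of invalid structures by a condition on four vertices of a graph. The characterisation also shows that all these equational theories are coNP-complete.*

## 1 Introduction

Lambek's pregroups [15] model a logic with a single non-commutative connective, which is its own De Morgan dual. Their proof theory rests on the *switching lemma*, a cut elimination theorem [5]: a word lies above the unit in a free pregroup exactly when it can be built by inserting pairs of adjoint atoms. The problem treated here is to find a cut-free system when distributive meets and joins are added, and to determine the complexity of the resulting logic.

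The algebras in question are the *distributive ℓ-pregroups*. They form a variety $\mathcal V_0$, and identifying each element with its $2n$-fold negation gives the *periodic* subvarieties $\mathcal V_n$. Every proper subvariety of $\mathcal V_0$ is periodic [12]. The variety $\mathcal V_1$ is that of lattice-ordered groups, for which Galatos and Metcalfe found a cut-free hypersequent calculus and proved coNP-completeness [11]. For the other $\mathcal V_n$, the best results I know are those of Galatos and Gallardo [8, 9], who found a generating algebra for each and proved decidability. I know of no cut-free system for these varieties, and of no determination of their complexity.

There is a concrete obstacle, which is that the logic can count. Consider

$$1\leqslant b^r a\vee b\vee a^{\ell\ell\ell}\quad,$$

read in the monotone maps of the integers. If the first two disjuncts send $z$ below itself, then $a(z)<b(z)<z$. Two strict inequalities put $a(z)$ at least two units below $z$, and this distance forces the third disjunct to hold. We will see that no sound rules for product, meet and join can obtain this theorem from inserted pairs of atoms. So the switching lemma has no direct extension.

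Guglielmi introduced the *calculus of structures* [13] for another self-dual non-commutative connective that resisted the sequent calculus. I use its two main ideas:

1. *Deep inference.* Rules rewrite at any depth inside expressions, which are taken modulo equations. Here the equations keep track of distances, and depth makes the structures act on a linear order built from an unprovable goal.
2. *Top-down symmetry.* A derivation can be negated and turned over. This reduces cut to atomic form, and it singles out a fragment of the system as the one to be eliminated.

The contributions are these, for every $n\geqslant0$:

1. A cut-free system that is sound and complete for $\mathcal V_n$ (Theorem 4.2.1).
2. The coNP-completeness of the equational theory of $\mathcal V_n$. The upper bound holds even when $n$ is part of the input (Theorem 5.1).
3. A quadratic bound on the period needed to refute an inequality that fails in $\mathcal V_0$ (Theorem 5.2).

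Section 2 defines structures and characterises the invalid ones by graphs. Section 3 designs a symmetric system, and Section 4 eliminates its up fragment. Section 5 deals with complexity and periods. Section 6 compares the methods with earlier ones.

## 2 Structures and Webs

An integer $n\geqslant0$, the *period*, is fixed until Section 5. The first subsection gives the syntax and its meaning. The second replaces evaluation in an infinite algebra by a condition on finite graphs.

### 2.1 Structures

**2.1.1 Definition** An *ℓ-pregroup* is a lattice and a monoid, with monotone multiplication and two unary operations such that

$$x^\ell x\leqslant1\leqslant xx^\ell\qquad\text{and}\qquad xx^r\leqslant1\leqslant x^rx\quad.$$

These operations are mutually inverse, fix $1$, reverse products and exchange meets with joins. Put $x^{(0)}=x$ and $x^{(k+1)}=(x^{(k)})^\ell$ for $k\in\mathbb Z$. The variety $\mathcal V_n$ consists of the ℓ-pregroups that have a distributive lattice and satisfy $x^{(2n)}=x$.

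For $n\geqslant1$ distributivity follows from the other axioms [10].

**2.1.2 Definition** Let $\Omega_0=\mathbb Z$. For $n\geqslant1$, let $\Omega_n=\mathbb Q\times\mathbb Z$, ordered lexicographically, with $(\kappa,i)+d=(\kappa,i+d)$. Let $\sigma$ be the map $x\mapsto x+1$. The *left adjoint* $f^\ell$ of a monotone map $f$ of $\Omega_n$, if it exists, is given by

$$f^\ell(y)\leqslant x\iff y\leqslant f(x)\quad,$$

and then $f$ is the *right adjoint* of $f^\ell$. The algebra $\mathbf F_n$ consists of the monotone maps that have all iterated adjoints on both sides and satisfy $f^{(2n)}=f$. Multiplication is composition and the order is pointwise.

This is the only substantial algebraic result that I import.

**2.1.3 Theorem** (Galatos and Gallardo, [8] for $n=0$ and [9] for $n\geqslant1$) *$\mathbf F_n$ is an ℓ-pregroup that generates $\mathcal V_n$.*

The next fact is well known.

**2.1.4 Lemma** *If a monotone map $f$ of $\Omega_n$ has a left adjoint, then it has all iterated adjoints, and $f^{(k+2)}=\sigma f^{(k)}\sigma^{-1}$. Hence $f\in\mathbf F_n$ iff $f$ is monotone, has a left adjoint and commutes with $\sigma^n$.*

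**Proof** We have

$$f(x)+1\leqslant y\iff y\not\leqslant f(x)\iff f^\ell(y)\not\leqslant x\iff x+1\leqslant f^\ell(y)\quad,$$

so $\sigma f\sigma^{-1}$ is left adjoint to $f^\ell$. Conjugation by $\sigma$ preserves adjunctions. Therefore $f^{(2m)}=\sigma^mf\sigma^{-m}$ and $f^{(2m+1)}=\sigma^mf^\ell\sigma^{-m}$ for all $m\in\mathbb Z$. □

I now put $\sigma$ into the syntax.

**2.1.5 Definition** An *atom* $a^k$ consists of a variable $a$ and an *index* $k\in\mathbb Z/2n\mathbb Z$. For $n=0$ indices are integers. *Expressions* are generated by

$$R::=\circ\mid\sigma\mid\bar\sigma\mid a^k\mid\langle R;R\rangle\mid[R,R]\mid(R,R)\quad.$$

The first four forms are *leaves*, and $\sigma$ is the *step*. The last three are called *seq*, *par* and *copar*. *Structures* are expressions modulo the least congruence $=$ for which seq is associative with unit $\circ$, par and copar are associative and commutative, and

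$$[\circ,\circ]=\circ=(\circ,\circ)\quad,\qquad\langle\sigma;\bar\sigma\rangle=\circ=\langle\bar\sigma;\sigma\rangle\quad,\qquad\langle\sigma;a^k\rangle=\langle a^{k+2};\sigma\rangle\quad.$$

A *context* $S\{\ \}$ is an expression with one hole. Braces around a bracketed structure are omitted.

**2.1.6 Definition** The *negation* $R^\ell$ fixes $\circ$, exchanges $\sigma$ with $\bar\sigma$, sends $a^k$ to $a^{k+1}$, and satisfies

$$\langle R;T\rangle^\ell=\langle T^\ell;R^\ell\rangle\quad,\qquad[R,T]^\ell=(R^\ell,T^\ell)\quad,\qquad(R,T)^\ell=[R^\ell,T^\ell]\quad.$$

It respects $=$ and is a bijection. Its inverse is written $R^r$.

**2.1.7 Definition** A *valuation* assigns some $f_a\in\mathbf F_n$ to each variable $a$. The *value* $[\![R]\!]$ is obtained by reading $a^k$ as $f_a^{(k)}$, the constants $\circ,\sigma,\bar\sigma$ as $1,\sigma,\sigma^{-1}$, seq as composition, par as join and copar as meet. The structure $R$ is *valid* if $1\leqslant[\![R]\!]$ for all valuations.

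By Lemma 2.1.4, equal structures have equal values. Note that par and copar are additive in this paper.

**2.1.8 Remark** Pushing negations to the variables turns terms $t_1,t_2$ of ℓ-pregroups into step-free expressions $T_1,T_2$. In any ℓ-pregroup, $x\leqslant y$ iff $1\leqslant x^ry$. By Theorem 2.1.3, $t_1\leqslant t_2$ holds in $\mathcal V_n$ iff $\langle T_1^r;T_2\rangle$ is valid.

### 2.2 Webs

Suppose that $[\![R]\!]$ sends some point below itself. The points met while computing this value form a labelled graph. We want to recognise such graphs without knowing the valuation.

**2.2.1 Definition** A *web* of an expression is a directed graph with a *source*, a *sink* and edges marked by leaves:

1. The web of a leaf is one edge from the source to the sink, marked by that leaf.
2. A web of $\langle R;T\rangle$ is obtained by identifying the sink of a web of $T$ with the source of a web of $R$.
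3. A web of $[R,T]$ is obtained from a web of $R$ and a web of $T$ by identifying their sources and identifying their sinks.
4. A web of $(R,T)$ is either a web of $R$ or a web of $T$.

Webs are acyclic. A web of an expression with $m$ leaves has at most $m$ edges and $m+1$ vertices.

Labels will come from orders that are more general than $\Omega_n$, because the order built in Section 4 need not be discrete.

**2.2.2 Definition** A *scale* is a linear order with an order automorphism $x\mapsto x+1$ such that

$$x\leqslant x+1\qquad\text{and}\qquad x<y\Rightarrow x+1\leqslant y\quad.$$

The iterates of the automorphism are written $x+d$, for $d\in\mathbb Z$. A point is *fixed* if $x+1=x$.

Each orbit of a scale is convex, and it is either a fixed point or a copy of $\mathbb Z$. The orders $\Omega_n$ are scales without fixed points.

**2.2.3 Definition** A *counterweb* of $R$ over a scale $C$ is a web of $R$ with a labelling $\lambda$ of its vertices in $C$ such that:

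$\mathsf w_1$ $\lambda(\text{sink})<\lambda(\text{source})$.

$\mathsf w_2$ If an edge $p\to q$ is marked $\circ$, $\sigma$ or $\bar\sigma$, then $\lambda(p)+e\leqslant\lambda(q)$, where $e$ is respectively $0$, $1$ or $-1$.

$\mathsf w_3$ *Square condition*: if $p\to q$ is marked $a^j$, $p'\to q'$ is marked $a^k$, and $d$ is an integer such that $k=j+2d+1$ as indices, then

$$\lambda(q')\leqslant\lambda(p)+d\quad\Rightarrow\quad\lambda(p')\leqslant\lambda(q)+d\quad.$$

For two given edges with the same variable and indices of opposite parity, $d$ ranges over a coset of $n\mathbb Z$. The square condition applies to the two edges in both orders.

Counterwebs arise from something weaker than a valuation, in which cut need not be sound.

**2.2.4 Definition** An *action* on a scale assigns to each structure $R$ a monotone map $x\mapsto R\cdot x$ such that:

1. $\circ\cdot x=x$, $\sigma\cdot x=x+1$ and $\langle R;T\rangle\cdot x=R\cdot(T\cdot x)$;
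2. $[R,T]\cdot x\geqslant\max(R\cdot x,T\cdot x)$ and $(R,T)\cdot x\geqslant\min(R\cdot x,T\cdot x)$;
3. $x\leqslant\langle a^k;a^{k+1}\rangle\cdot x$ for all atoms $a^k$.

A labelled edge $p\to q$ marked $E$ is *obeyed* if $E\cdot\lambda(p)\leqslant\lambda(q)$.

Every valuation gives an action on $\Omega_n$, with equalities in Clause 2.

**2.2.5 Lemma** *If $R\cdot\omega<\omega$ for some action on $C$ and some $\omega\in C$, then $R$ has a counterweb over $C$.*

**Proof** We show by induction on an expression $R$ that, whenever $R\cdot x\leqslant y$, some web of $R$ has a labelling with $x$ at the source, $y$ at the sink and all edges obeyed. For a leaf this is the hypothesis. For $\langle T;U\rangle$, label the middle vertex by $U\cdot x$. For $[T,U]$, both $T\cdot x\leqslant y$ and $U\cdot x\leqslant y$ hold. For $(T,U)$, one of them holds, and we choose that component.

Take $x=\omega$ and $y=R\cdot\omega$. Then $\mathsf w_1$ and $\mathsf w_2$ hold. For $\mathsf w_3$, the equations on structures give $a^{j+2d}\cdot(z+d)=(a^j\cdot z)+d$ for every integer $d$. If $k=j+2d+1$ and $\lambda(q')\leqslant\lambda(p)+d$, then

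$$\lambda(p')\leqslant a^{k-1}\cdot\bigl(a^k\cdot\lambda(p')\bigr)\leqslant a^{k-1}\cdot\lambda(q')\leqslant a^{j+2d}\cdot(\lambda(p)+d)=(a^j\cdot\lambda(p))+d\leqslant\lambda(q)+d\quad.$$

□

The next lemma removes fixed points. It separates the vertices that share a fixed label according to the direction of the web.

**2.2.6 Lemma** *If $R$ has a counterweb over some scale, then it has one over $\Omega_n$.*

**Proof** Let $\lambda$ be the given labelling. Choose a linear order $\sqsubset$ on the vertices such that $p\sqsubset q$ for each edge $p\to q$. Call two vertices *tied* if they have the same label and this label is fixed.

Form a finite set $J$ with one element for each infinite orbit that contains a label, and one for each vertex whose label is fixed. Order $J$ as the corresponding orbits are ordered in the scale, using $\sqsubset$ between tied vertices, and embed it in $\mathbb Q$. Choose a base point $x_O$ in each of the infinite orbits $O$. Put $\mu(p)=(O,i)$ if $\lambda(p)=x_O+i$, and $\mu(p)=(p,0)$ if $\lambda(p)$ is fixed. Since orbits are convex, the following hold for all $d$:

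1. If $p$ and $q$ are not tied, then $\mu(p)\leqslant\mu(q)+d$ iff $\lambda(p)\leqslant\lambda(q)+d$.
2. If they are tied, then $\lambda(p)\leqslant\lambda(q)+d$, and
$$p\sqsubset q\quad\Rightarrow\quad\mu(p)\leqslant\mu(q)+d\quad\Rightarrow\quad p\sqsubseteq q\quad.$$

Source and sink are not tied, so $\mu$ satisfies $\mathsf w_1$. It satisfies $\mathsf w_2$ by Fact 1 on edges with untied ends, and by Fact 2 on the others.

Suppose that $\mu$ violates an instance of $\mathsf w_3$. As $\mathbb Q\times\mathbb Z$ is discrete, this means

$$\mu(q')\leqslant\mu(p)+d\qquad\text{and}\qquad\mu(q)\leqslant\mu(p')-d-1\quad.$$

By Facts 1 and 2, the same inequalities hold for $\lambda$. Since $j=k+2(-d-1)+1$, we can apply $\mathsf w_3$ for $\lambda$ to the two edges in both orders, and we get

$$\lambda(p')\leqslant\lambda(q)+d\qquad\text{and}\qquad\lambda(p)\leqslant\lambda(q')-d-1\quad.$$

Hence $\lambda(q')\leqslant\lambda(p)+d\leqslant\lambda(q')-1$. So $\lambda(q')$ is fixed and $q'$ is tied to $p$. In the same way, $\lambda(q)\leqslant\lambda(p')-d-1\leqslant\lambda(q)-1$ shows that $q$ is tied to $p'$. Fact 2 now gives

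$$q'\sqsubseteq p\sqsubset q\sqsubseteq p'\sqsubset q'\quad,$$

which is impossible. Thus $\mu$ is a counterweb labelling over $\mathbb Q\times\mathbb Z$, and this settles the case $n\geqslant1$.

For $n=0$, the three conditions involve only finitely many comparisons $\mu(p)\leqslant\mu(q)+d$. Number the elements of $J$ increasingly, and replace each label $(\kappa,i)$ by $\kappa M+i$. For large $M$, none of these comparisons changes. □

**2.2.7 Lemma** *If $R$ has a counterweb over $\Omega_n$, then $R$ is not valid.*

**Proof** It is enough to find a valuation that obeys all edges. Indeed, an induction on $R$ then gives $[\![R]\!](\lambda(\text{source}))\leqslant\lambda(\text{sink})$, and $\mathsf w_1$ applies. Edges marked by constants are obeyed by $\mathsf w_2$. The variables can be treated separately, so let us construct $f=f_a$.

Choose integer representatives of the indices. For each edge $p\to q$ marked $a^{2m}$, put $(\lambda(p)-m,\lambda(q)-m)$ in a set $\mathcal U$. For each edge $p'\to q'$ marked $a^{2m'+1}$, put $(\lambda(q')-m',\lambda(p')-m')$ in a set $\mathcal L$. By Lemma 2.1.4 and adjunction, the edges are obeyed iff

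$$f(x)\leqslant y\ \text{ for all }(x,y)\in\mathcal U\qquad\text{and}\qquad w\leqslant f(u)\ \text{ for all }(u,w)\in\mathcal L\quad.$$

Taking $d=m'-m+h$ in $\mathsf w_3$, we have for all such pairs and all $h\in n\mathbb Z$:

$$u\leqslant x+h\quad\Rightarrow\quad w\leqslant y+h\quad.\tag{$*$}$$

Write a point $z$ as $(\beta z,\iota z)$, and call $\beta z$ its *block*. For $n=0$, regard $\mathbb Z$ as a single block.

**First Step** We find an order automorphism $g$ of the set of blocks such that $\beta w\leqslant g(\beta u)$ on $\mathcal L$ and $g(\beta x)\leqslant\beta y$ on $\mathcal U$. For $n=0$ take the identity.

Let $n\geqslant1$. If $\beta u\leqslant\beta x$, then $(*)$ with $h$ large gives $\beta w\leqslant\beta y$. If $\beta u<\beta x$, then the premiss of $(*)$ holds for all $h$, so $\beta w<\beta y$. Let $\kappa_1<\dots<\kappa_s$ be the blocks of the first components of the pairs, and put

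$$l_i=\max\{\beta w\mid(u,w)\in\mathcal L,\ \beta u\leqslant\kappa_i\}\quad,\qquad r_i=\min\{\beta y\mid(x,y)\in\mathcal U,\ \beta x\geqslant\kappa_i\}\quad,$$

where $\max\varnothing=-\infty$ and $\min\varnothing=r_{s+1}=+\infty$. Then $l_i\leqslant r_i\leqslant r_{i+1}$ and $l_i<r_{i+1}$.

Starting from $\gamma_0=-\infty$, choose rationals $\gamma_i$ while maintaining $\gamma_{i-1}<r_i$. If $l_i=r_i$, take $\gamma_i=l_i$. Otherwise take $\gamma_i$ strictly between $\max(l_i,\gamma_{i-1})$ and $r_i$. In both cases $\gamma_{i-1}<\gamma_i<r_{i+1}$ and $l_i\leqslant\gamma_i\leqslant r_i$. Any order automorphism of $\mathbb Q$ with $g(\kappa_i)=\gamma_i$ will do.

**Second Step** Choose $M$ such that $\iota x-M\leqslant\iota y$ on $\mathcal U$. Put $f(\kappa,i)=(g(\kappa),f_\kappa(i))$, where $f_\kappa(i)$ is the greatest among $i-M$ and the numbers $\iota w+h$ such that

$$(u,w)\in\mathcal L\quad,\qquad\beta u=\kappa\quad,\qquad\beta w=g(\kappa)\quad,\qquad h\in n\mathbb Z\quad,\qquad\iota u+h\leqslant i\quad.$$

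The maximum exists because $h$ is bounded above. Each $f_\kappa$ is monotone, commutes with adding $n$, and is unbounded in both directions. So $f$ is monotone and commutes with $\sigma^n$. It has the left adjoint $(g(\kappa),j)\mapsto(\kappa,\min\{i\mid j\leqslant f_\kappa(i)\})$. By Lemma 2.1.4, $f\in\mathbf F_n$.

For $(u,w)\in\mathcal L$, either $\beta w<g(\beta u)$, or $h=0$ is among the choices above. In both cases $w\leqslant f(u)$.

For $(x,y)\in\mathcal U$, there is nothing to prove unless $g(\beta x)=\beta y$. In that case, each number $\iota w+h$ considered for $f(x)$ has $u\leqslant x-h$, so $w+h\leqslant y$ by $(*)$. Together with the choice of $M$, this gives $f(x)\leqslant y$. □

**2.2.8 Theorem** *For every expression $R$, the following are equivalent:*

1. *$R$ is not valid;*
2. *$R\cdot\omega<\omega$ for some action on a scale and some point $\omega$;*
3. *$R$ has a counterweb over some scale;*
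4. *$R$ has a counterweb over $\Omega_n$.*

**Proof** Valuations give actions, so 1 implies 2. Lemmas 2.2.5, 2.2.6 and 2.2.7 close the cycle. □

## 3 Design of a Formal System

Theorem 2.2.8 tells us what a complete system has to do: it must turn an unprovable structure into an action on a scale. I will provide rules for the clauses in the definitions of scale and action, and close the result under symmetry.

**3.1 Definition** A *derivation* is a finite chain of rule instances, and equal structures are identified. Its top structure is its *premiss* and its bottom structure is its *conclusion*. A *proof* is a derivation with premiss $\circ$. The *corule* of a rule is obtained by applying $(\cdot)^\ell$ to premiss and conclusion and exchanging them.

All rules apply in an arbitrary context. Hence a derivation from $T$ to $R$ yields one from $S\{T\}$ to $S\{R\}$, for every $S\{\ \}$.

### 3.1 The Structure Fragment

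**3.1.1 Definition** The rules *switch*, *step* and *crossing* are

$$\mathsf s\,\frac{S([R,T],U)}{S[(R,U),T]}\quad,\qquad\mathsf{st}\,\frac{S\{\circ\}}{S\{\sigma\}}\quad,\qquad\mathsf x\,\frac{S(\langle R;T'\rangle,\langle R';\sigma;T\rangle)}{S[\langle R;T\rangle,\langle R';T'\rangle]}\quad.$$

The rules *weakening*, *contraction* and *distribution* are

$$\mathsf w{\downarrow}\,\frac{S\{R\}}{S[R,T]}\quad,\qquad\mathsf c{\downarrow}\,\frac{S[R,R]}{S\{R\}}\quad,\qquad\mathsf d{\downarrow}\,\frac{S(\langle R;T;U\rangle,\langle R;T';U\rangle)}{S\langle R;(T,T');U\rangle}\quad,$$

and their corules are

$$\mathsf w{\uparrow}\,\frac{S(R,T)}{S\{R\}}\quad,\qquad\mathsf c{\uparrow}\,\frac{S\{R\}}{S(R,R)}\quad,\qquad\mathsf d{\uparrow}\,\frac{S\langle R;[T,T'];U\rangle}{S[\langle R;T;U\rangle,\langle R;T';U\rangle]}\quad.$$

Crossing is the important rule. Read upward, it compares two points, given by $T$ and $T'$. Either the second is at most the first, or it is at least one step above it. The inserted $\sigma$ records what is gained in the strict case.

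**3.1.2 Proposition** *Each of $\mathsf s$, $\mathsf{st}$ and $\mathsf x$ is its own corule.*

**Proof** For $\mathsf s$ this is immediate. The corule of $\mathsf{st}$ rewrites $\bar\sigma$ to $\circ$, and this is $\mathsf{st}$ in the context $\langle\{\ \};\bar\sigma\rangle$. The corule of $\mathsf x$ rewrites

$$(\langle T^\ell;R^\ell\rangle,\langle T'^\ell;R'^\ell\rangle)\qquad\text{to}\qquad[\langle T^\ell;\bar\sigma;R'^\ell\rangle,\langle T'^\ell;R^\ell\rangle]\quad.$$

This is $\mathsf x$ with $R,T,R',T'$ replaced by $T^\ell,\langle\bar\sigma;R'^\ell\rangle,T'^\ell,R^\ell$. □

### 3.2 Interaction

**3.2.1 Definition** *Atomic identity* and *atomic cut* are

$$\mathsf{ai}{\downarrow}\,\frac{S\{\circ\}}{S\langle a^k;a^{k+1}\rangle}\qquad\text{and}\qquad\mathsf{ai}{\uparrow}\,\frac{S\langle a^{k+1};a^k\rangle}{S\{\circ\}}\quad.$$

*System* $\mathsf{PG}$ is $\{\mathsf{ai}{\downarrow},\mathsf w{\downarrow},\mathsf c{\downarrow},\mathsf d{\downarrow},\mathsf s,\mathsf{st},\mathsf x\}$. The *up fragment* is $\{\mathsf{ai}{\uparrow},\mathsf w{\uparrow},\mathsf c{\uparrow},\mathsf d{\uparrow}\}$. Their union is the *symmetric system* $\mathsf{SPG}$.

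The period enters these systems only through the set of indices.

**3.2.2 Theorem** *If $\mathsf{SPG}$ derives $R$ from $T$, then $[\![T]\!]\leqslant[\![R]\!]$ for all valuations.*

**Proof** All constructors are monotone, so we may take the context to be empty. The rules $\mathsf{ai}{\downarrow}$ and $\mathsf{ai}{\uparrow}$ are pregroup axioms, and $\mathsf{st}$ says $z\leqslant z+1$. The rules $\mathsf s$, $\mathsf w$, $\mathsf c$ and $\mathsf d$ hold for monotone maps of any linear order.

For $\mathsf x$, evaluate at a point $z$, and let $y=[\![T]\!](z)$ and $y'=[\![T']\!](z)$. If $y'\leqslant y$, then $[\![R]\!](y')\leqslant[\![R]\!](y)$. Otherwise $y+1\leqslant y'$, and $[\![R']\!](y+1)\leqslant[\![R']\!](y')$. In both cases a component of the premiss is at most a component of the conclusion. □

**3.2.3 Theorem** *For every $R$, the structure $\langle R;R^\ell\rangle$ is provable in $\{\mathsf{ai}{\downarrow},\mathsf w{\downarrow},\mathsf d{\downarrow}\}$. Symmetrically, $\circ$ is derivable from $\langle R^\ell;R\rangle$ in $\{\mathsf{ai}{\uparrow},\mathsf w{\uparrow},\mathsf d{\uparrow}\}$.*

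**Proof** We prove the first claim by induction on an expression $R$.

**Base Cases** For a constant, $\langle R;R^\ell\rangle=\circ$. For an atom, use $\mathsf{ai}{\downarrow}$.

**Inductive Cases**

1. $R=\langle T;U\rangle$: Prove $\langle T;T^\ell\rangle$, and then prove $\langle U;U^\ell\rangle$ between its two components.
2. $R=[T,U]$: From $\circ=(\circ,\circ)$ derive $(\langle T;T^\ell\rangle,\langle U;U^\ell\rangle)$. Two weakenings give $(\langle R;T^\ell\rangle,\langle R;U^\ell\rangle)$, and $\mathsf d{\downarrow}$ concludes.
3. $R=(T,U)$: As in Case 2, weakening to $(\langle T;R^\ell\rangle,\langle U;R^\ell\rangle)$.

For the second claim, negate the proof of $\langle R^r;R\rangle$ and turn it over. □

**3.2.4 Example** The inequality of the introduction is the structure $E=[\langle b^{-1};a^0\rangle,b^0,a^3]$. Here is a proof of it in $\mathsf{PG}$, with the rules that produce each line at the right:

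$$\begin{array}{cl}
\circ=((\circ,\circ),\circ)&\\
((\langle a^2;a^3\rangle,\langle\sigma;\sigma\rangle),\circ)&\quad\mathsf{ai}{\downarrow},\ \mathsf{st},\ \mathsf{st}\\
([\langle a^2;\sigma\rangle,a^3],\circ)=([\langle\sigma;a^0\rangle,a^3],\circ)&\quad\mathsf x\\
{[(\langle\sigma;a^0\rangle,\circ),a^3]}&\quad\mathsf s\\
{[(\langle b^{-1};b^0\rangle,\langle\sigma;a^0\rangle),a^3]}&\quad\mathsf{ai}{\downarrow}\\
{[\langle b^{-1};a^0\rangle,b^0,a^3]}&\quad\mathsf x
\end{array}$$

Read upward, the last crossing produces a step, which then changes the index of $a$ from $0$ to $2$. Something of this kind is unavoidable.

**3.2.5 Proposition** *Let $n=0$. Consider a system on step-free structures that consists of $\mathsf{ai}{\downarrow}$ and any rules from $S\{P\}$ to $S\{Q\}$, where $P$ and $Q$ are schemes built from structure variables by $\circ$, seq, par and copar, and $P\leqslant Q$ holds in $\mathcal V_0$. This system does not prove the valid structure $E$.*

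**Proof** Read $\circ$, seq, par and copar as $0$, $+$, $\max$ and $\min$ on the integers. Give $a^0,a^3,b^0,b^{-1}$ the weights $-2,-1,-1,1$, and give all other atoms the weight $2$. Two atoms with the same variable and consecutive indices have a non-negative total weight, so $\mathsf{ai}{\downarrow}$ does not decrease the weight of a structure. Neither do the other rules, because the ordered group $\mathbb Z$ is in $\mathcal V_0$. So provable structures have non-negative weight. The weight of $E$ is $-1$. □

## 4 Removing the Up Fragment

In this section, *provable* and *derivable* refer to $\mathsf{PG}$ unless stated otherwise. The first subsection constructs an action from an unprovable structure, and the second draws the consequences.

### 4.1 The Scale of an Unprovable Structure

Fix an unprovable structure $R_0$. Call a set of structures *barren* if no par of one or more of its members, with repetitions allowed, is provable. Because of $\mathsf c{\downarrow}$, the set $\{R_0\}$ is barren. By Zorn's lemma it is contained in a maximal barren set $\mathcal I$.

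**4.1.1 Lemma** *The set $\mathcal I$ has these properties:*

1. *$\circ\notin\mathcal I$;*
2. *if $R$ is derivable from $T$ and $R\in\mathcal I$, then $T\in\mathcal I$;*
3. *if $R,T\in\mathcal I$, then $[R,T]\in\mathcal I$;*
4. *if $(R,T)\in\mathcal I$, then $R\in\mathcal I$ or $T\in\mathcal I$.*

**Proof** Claim 1 is clear. Let $G$ and $H$ range over pars of one or more members of $\mathcal I$. We have $T\notin\mathcal I$ iff some $[T,G]$ is provable. One direction is barrenness. The other is maximality, using $\mathsf c{\downarrow}$ to merge copies of $T$ and $\mathsf w{\downarrow}$ to add $R_0$.

For Claim 2, a proof of $[T,G]$ would extend to a proof of $[R,G]$. For Claim 3, a proof of $[R,T,G]$ would contradict barrenness.

For Claim 4, suppose that $[R,G]$ and $[T,H]$ are provable. Carrying out the two proofs inside $(\circ,\circ)$ proves $([R,G],[T,H])$. Two switches give $[(R,T),G,H]$, so $(R,T)\notin\mathcal I$. □

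The points of the scale will be structures, compared by how they behave at the right end of a seq.

**4.1.2 Definition** Write $P\preceq Q$ if, for all structures $U$,

$$\langle U;Q\rangle\in\mathcal I\quad\Rightarrow\quad\langle U;P\rangle\in\mathcal I\quad.$$

**4.1.3 Lemma** *The relation $\preceq$ is a preorder with these properties:*

1. *if $P\preceq Q$, then $\langle R;P\rangle\preceq\langle R;Q\rangle$;*
2. *if $Q$ is derivable from $P$, then $P\preceq Q$;*
3. *$Q\preceq P$ or $\langle\sigma;P\rangle\preceq Q$;*
4. *$\preceq$ is total;*
5. *if $\langle R;P\rangle\preceq\langle T;P\rangle$, then $\langle R;P\rangle\preceq\langle(R,T);P\rangle$.*

**Proof** Reflexivity and transitivity are clear.

1. This follows from the associativity of seq.
2. Carry out the derivation in the context $\langle U;\{\ \}\rangle$, and apply Lemma 4.1.1(2).
3. Suppose $Q\not\preceq P$, so that $\langle U;P\rangle\in\mathcal I$ and $\langle U;Q\rangle\notin\mathcal I$ for some $U$. Let $\langle U';Q\rangle\in\mathcal I$, and consider
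$$\mathsf x\,\frac{(\langle U;Q\rangle,\langle U';\sigma;P\rangle)}{[\langle U;P\rangle,\langle U';Q\rangle]}\quad.$$
By Lemma 4.1.1, the conclusion is in $\mathcal I$, hence so is the premiss, hence so is one of its two components. That component must be $\langle U';\sigma;P\rangle$. As $U'$ was arbitrary, $\langle\sigma;P\rangle\preceq Q$.
4. By $\mathsf{st}$ and Claim 2, $P\preceq\langle\sigma;P\rangle$. Now use Claim 3.
5. Let $\langle U;(R,T);P\rangle\in\mathcal I$. By $\mathsf d{\downarrow}$ and Lemma 4.1.1, either $\langle U;R;P\rangle$ or $\langle U;T;P\rangle$ is in $\mathcal I$. By hypothesis, the second alternative implies the first. □

**4.1.4 Theorem** *If $R_0$ is not provable in $\mathsf{PG}$, then there are a scale, an action on it and a point $\omega$ such that $R_0\cdot\omega<\omega$.*

**Proof** The numbered claims used here are those of Lemma 4.1.3. Let $C$ be the quotient of the set of structures by the equivalence associated with $\preceq$. By Claim 4 it is a linear order. Let $R$ send the class of $P$ to the class of $\langle R;P\rangle$. By Claim 1 this map is well defined and monotone.

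Put $x+1=\sigma\cdot x$. This is an order automorphism, since $\bar\sigma$ acts as its inverse. We have $x\leqslant x+1$ by $\mathsf{st}$ and Claim 2, and $x<y$ implies $x+1\leqslant y$ by Claim 3. So $C$ is a scale.

Clause 1 of Definition 2.2.4 follows from the equations. The inequality for par follows from $\mathsf w{\downarrow}$ and Claim 2, and the one for copar from Claims 4 and 5. Clause 3 follows from $\mathsf{ai}{\downarrow}$ and Claim 2.

Let $\omega$ be the class of $\circ$. Since $R_0\in\mathcal I$ and $\circ\notin\mathcal I$, taking $U=\circ$ in Definition 4.1.2 shows that $\circ\not\preceq R_0$. Hence $R_0\cdot\omega<\omega$. □

### 4.2 Completeness and Admissibility

**4.2.1 Theorem** *For every period $n\geqslant0$ and every structure $R$, the following are equivalent:*

1. *$R$ is provable in $\mathsf{PG}$;*
2. *$R$ is provable in $\mathsf{SPG}$;*
3. *$R$ is valid.*

*In particular, the whole up fragment is admissible. An inequality $t_1\leqslant t_2$ holds in $\mathcal V_n$ iff the structure $\langle T_1^r;T_2\rangle$ of Remark 2.1.8 is provable in $\mathsf{PG}$.*

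**Proof** Clearly 1 implies 2, and 2 implies 3 by Theorem 3.2.2. If 1 fails, then 3 fails by Theorems 4.1.4 and 2.2.8. □

**4.2.2 Corollary** *$\mathsf{SPG}$ derives $R$ from $T$ iff $[\![T]\!]\leqslant[\![R]\!]$ for all valuations.*

**Proof** One direction is Theorem 3.2.2. For the other, $\langle T^r;R\rangle$ is valid and therefore provable. Its proof, placed in the context $\langle T;\{\ \}\rangle$, derives $\langle T;T^r;R\rangle$ from $T$. Theorem 3.2.3, applied to $T^r$, then erases $\langle T;T^r\rangle$. □

**4.2.3 Remark** System $\mathsf{PG}$ has an analogue of the subformula property. Going up, its rules only move, copy and erase atoms, and the equations change indices by even amounts. So a proof of $R$ uses only variables of $R$, with the parities of indices that they have in $R$. The only new material is steps.

## 5 Complexity and Relation Between the Periods

Webs are built directly from expressions, without distributing products over meets and joins. They are therefore small enough to serve as certificates.

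**5.1 Theorem** *Given $n$ in binary and terms $t_1,t_2$, deciding whether $t_1\leqslant t_2$ holds in $\mathcal V_n$ is in coNP. For each fixed $n\geqslant0$, the equational theory of $\mathcal V_n$ is coNP-complete.*

**Proof** By Remark 2.1.8 and Theorem 2.2.8, the inequality fails iff an expression of linear size has a counterweb over $\Omega_n$. Guess the web. If $n\geqslant1$, guess also how the blocks of the labels are ordered, including which of them coincide. It remains to find integers $\iota p$, one for each vertex $p$. Each instance of $\mathsf w_1$ and $\mathsf w_2$ is either decided by the blocks or is a linear inequality.

Consider $\mathsf w_3$ for one ordered pair of edges, with $d$ ranging over $d_0+n\mathbb Z$. If $n=0$, it is a disjunction of two linear inequalities, and we guess one. If $n\geqslant1$, write $\beta p$ for the block of the label of $p$. There are three cases:

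1. $\beta q'>\beta p$ or $\beta p'<\beta q$: The condition holds for all $d$.
2. Case 1 does not apply, and $\beta q'<\beta p$ or $\beta p'>\beta q$: The condition fails for some $d$, and we reject.
3. $\beta q'=\beta p$ and $\beta p'=\beta q$: The condition says that $\iota p'-\iota q$ is at most the least $d\in d_0+n\mathbb Z$ with $\iota q'-\iota p\leqslant d$. Equivalently, there is an integer $c$ such that
$$d_0+nc-n<\iota q'-\iota p\qquad\text{and}\qquad\iota p'-\iota q\leqslant d_0+nc\quad.$$

We obtain a system of linear inequalities of polynomial size. Solvability of such systems over the integers is in NP [16]. An equation amounts to two inequalities, so the upper bounds follow.

For hardness, let $\varphi$ be a Boolean formula in disjunctive normal form over variables $a_i$. Let $\varphi'$ be the lattice term obtained by replacing each $\neg a_i$ by a new variable $b_i$. By monotonicity, $\varphi$ is a tautology iff $\bigwedge_i(a_i\vee b_i)\leqslant\varphi'$ holds in the two-element lattice. This is so iff the inequality holds in $\mathcal V_n$, whose members are distributive and include $\mathbb Z$. □

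Galatos and Gallardo showed that $\mathcal V_0$ is the join of the periodic varieties [9]. Webs give the following quantitative form.

**5.2 Theorem** *Let $t_1$ and $t_2$ have $m$ symbols in total, and let $n>m(m+2)$. Then $t_1\leqslant t_2$ holds in $\mathcal V_0$ iff it holds in $\mathcal V_n$.*

**Proof** One direction follows from $\mathcal V_n\subseteq\mathcal V_0$. Suppose that the inequality fails in $\mathcal V_0$, and take a counterweb over $\mathbb Z$. It has at most $m+1$ vertices, and its indices have absolute value at most $m$. So its conditions involve only comparisons $\lambda(p)\leqslant\lambda(q)+d$ with $|d|\leqslant m$.

Whenever two consecutive labels differ by more than $m+1$, shrink the gap to $m+1$. None of these comparisons changes, and now any two labels differ by at most $m(m+1)$.

Read the indices modulo $2n$. The new instances of $\mathsf w_3$ have $|d|\geqslant n-m>m(m+1)$. For positive $d$ their conclusion is true, and for negative $d$ their premiss is false. So we have a counterweb for the period $n$ over the scale $\mathbb Z$, and Theorem 2.2.8 applies. □

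**5.3 Remark** For $n=1$ we have $a^{k+2}=a^k$, so replacing $\sigma$ and $\bar\sigma$ by $\circ$ respects the equations. The rule $\mathsf{st}$ becomes trivial, and $\mathsf x$ becomes a rule derivable from $\mathsf{st}$ and $\mathsf x$. We are left with a step-free system that is sound and complete for lattice-ordered groups. This explains why no step appears in their proof theory.

## 6 Conclusions

Lambek's cut elimination theorem extends to distributive ℓ-pregroups, and to all periodic ℓ-pregroups, once structures can record a distance. One constant suffices for this, together with one self-dual rule that produces it.

The formalism, the reduction of cut to atoms by symmetry, and the elimination of an entire up fragment follow Guglielmi [13]. He too characterises a class of objects by a condition on four vertices, although his relation webs are different graphs from mine. The treatment of distributive meets and joins by switch, weakening and contraction comes from deep inference for classical logic [4]. Guglielmi proves admissibility syntactically, by splitting. My proof is semantic, as is that of Atkey and Kokke for an additive extension of his system [2].

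The closest work is that of Galatos and Metcalfe [11], which obtains a cut-free calculus and coNP-completeness for $n=1$. Without its step, crossing is a form of Avron's communication rule [3], which they also use. Colacito and Metcalfe [7] derive calculi for varieties of lattice-ordered groups from theorems on extending orders.

Obtaining a linear order from a prime ideal is a classical method, developed for distributive lattice-ordered monoids by Anderson and Edwards [1]. Separating points in order to turn monotone maps into invertible ones is an idea I know from Colacito, Galatos, Metcalfe and Santschi [6]. Lemma 2.2.6 does this at the fixed points of a scale while preserving distances elsewhere.

Finite diagrams of a failure go back to Holland and McCleary [14], and they are the basis of the decision procedures in [8, 9]. The point of a counterweb is that it needs only one edge for each atom occurrence, however many negations the atom carries. The square condition accounts for all the intermediate adjoints.

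Two things are not provided here. Since the admissibility proof is semantic, it gives no useful bound on the size of cut-free proofs. Also, unrestricted proof search in $\mathsf{PG}$ does not terminate, and the decision procedure of Theorem 5.1 works on webs instead. A syntactic elimination procedure in the style of splitting might supply both a bound and a terminating strategy.
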